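# Kac–Wakimoto positivity for conformal inclusions: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu found three conformal inclusions that violate the Kac–Wakimoto positivity hypothesis, and asked whether a multiplicity-free counterexample exists. We decide the hypothesis for every conformal inclusion of simple Lie algebras, and for every maximal conformal inclusion of a semisimple algebra in a simple one. Each answer occurs for several infinite series. In particular, there are infinitely many multiplicity-free counterexamples.

## 1. Results

Let $\mathfrak g\subsetneq\mathfrak h$ be a conformal inclusion, with $\mathfrak h$ simple and $\mathfrak g$ semisimple. Subscripts denote levels, and $so(3)_k$ means $su(2)_{2k}$. The level one $\hat{\mathfrak h}$-modules decompose under $\hat{\mathfrak g}$ as $H_i=\bigoplus_\lambda b_{i\lambda}L(\lambda)$. Let $s$ and $S$ be the modular matrices of $\hat{\mathfrak h}$ and $\hat{\mathfrak g}$. The Kac–Wakimoto hypothesis [KW] is

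$$\overline{s_{ij}}\,S_{\lambda\mu}\ge 0\quad\text{whenever } b_{i\lambda}b_{j\mu}\neq0. \tag{KW}$$

### Previous results

Xu [X1, Theorem 3.4 and the examples following it] showed that (KW) fails for
$$su(3)_9\subset E_6,\qquad su(3)_3\subset so(8),\qquad su(4)_2\subset su(6).$$
He verified it in several examples and for $su(m)_n\oplus su(n)_m\subset su(mn)$. In each counterexample some $\lambda$ occurs in two different $H_i$, and he asked whether there is a multiplicity-free one [X1, §5, Question 1].

Later work concerns cosets. Xu [X2, X3] gave a non-conformal counterexample and sufficient conditions for the hypothesis. Dong, Ren and Xu [DRX] proved it, in the setting of pseudo-unitary modular categories, when the subalgebra equals its double commutant. That condition fails for every proper conformal inclusion, since the commutant is trivial.

### New results

**Theorem A.** *Suppose that $\mathfrak g$ is simple, or is maximal in $\mathfrak h$. Then (KW) holds in exactly the following cases.*

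- **(P1)** *The following inclusions in $so(V)$:*
  - $sp(2r)_{r+1}$, $V=S^2\mathbb C^{2r}$, $r\ge2$;
  - $sp(2r)_{r-1}$, $V=\Lambda^2_0\mathbb C^{2r}$, $r\ge3$;
  - $so(n)_{n-2}$, $V=\Lambda^2\mathbb C^n$, $n\ge5$;
  - $so(n)_{n+2}$, $V=S^2_0\mathbb C^n$, $n\ge3$, $n\ne4$, $n\not\equiv1 \pmod 4$.
- **(P2)** $su(2)_{28}\subset G_2$; $so(9)_2\subset so(16)$; $su(8)_1,\ so(8)_2\subset E_7$; $su(9)_1,\ so(16)_1,\ so(9)_2,\ sp(4)_{12}\subset E_8$.
- **(P3)** $su(m)_n\oplus su(n)_m\subset su(mn)$; $sp(2m)_n\oplus sp(2n)_m\subset so(4mn)$; $so(m)_n\oplus so(n)_m\subset so(mn)$ *with $mn$ odd*; $so(m)_1\oplus so(n)_1\subset so(m+n)$.
- **(P4)** *All non-simple maximal conformal subalgebras of the exceptional algebras, except $(G_2)_1\oplus su(2)_8\subset F_4$.*

*Thus (KW) fails in exactly the following cases.*

- **(N1)** $su(n)_{n+2}\subset su(\frac{n(n+1)}2)$, $n\ge2$; $su(n)_{n-2}\subset su(\frac{n(n-1)}2)$, $n\ge4$; $su(n)_n\subset so(n^2-1)$, $n\ge3$, $n\ne4$; $so(n)_2\subset su(n)$, $n\ge5$; $so(n)_{n+2}\subset so(S_0^2\mathbb C^n)$, $n=5,9,13,\dots$
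- **(N2)** $so(10)_4\subset su(16)$; $(E_6)_6\subset su(27)$; $su(3)_9,\ (G_2)_3,\ sp(8)_1\subset E_6$; $su(3)_{21}\subset E_7$; *and the thirteen inclusions in the table of §6.*
- **(N3)** $so(m)_n\oplus so(n)_m\subset so(mn)$ *with $mn$ even, $m,n\ge3$, $m,n\ne4$*; $so(n)_4\oplus su(2)_n\subset sp(2n)$, $n\ge3$; $(G_2)_1\oplus su(2)_8\subset F_4$.

**Theorem B.** *Let $n\ge3$ and let $n+1$ be a power of $2$. Then $su(n)_{n+2}\subset su(n(n+1)/2)$ violates (KW) and is multiplicity-free: $\sum_i b_{i\lambda}\le1$ for all $\lambda$.*

Theorem B answers Xu's question. Its first case is $su(3)_5\subset su(6)$. To my knowledge, no infinite family of conformal counterexamples was known, and positivity for the series (P1) is also new. Subalgebras with abelian factors, and those that are neither simple nor maximal, are not treated here.

### The list of inclusions

We use the classification of conformal inclusions [BB, SW]; see also [DMNO, Appendix]. It says that proper conformal inclusions in a simple algebra occur only when that algebra has level one. It also says that the maximal ones with $\mathfrak g$ semisimple are among those listed in Theorem A, with (P4) as written out in §4.

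Suppose $\mathfrak g$ is simple and $\mathfrak g\subsetneq\mathfrak m\subsetneq\mathfrak h$, with $\mathfrak m$ maximal reductive. Both inclusions are conformal. The central charge $k\dim\mathfrak g/(k+h^\vee)$ is strictly subadditive in $k$, so $\mathfrak m$ is simple, and it has level one. Hence $\mathfrak m$ is $sp(8)$, $su(8)$, $su(9)$ or $so(16)$. The list then gives only $so(8)_2\subset E_7$ and $so(9)_2\subset E_8$. So the cases of Theorem A are exhaustive.

## 2. Tools

Put $\kappa=k+h^\vee$ and $\zeta^u=e^{2\pi\mathrm i u/\kappa}$, factor by factor if $\mathfrak g$ is not simple. By the Kac–Peterson formula [K, Ch. 13], $S$ is symmetric and unitary, $S_{0\mu}>0$, and

$$S_{\lambda\mu}\propto\sum_{w\in W}\det(w)\,\zeta^{(w(\lambda+\rho),\mu+\rho)},\qquad \chi_\lambda(\mu):=\frac{S_{\lambda\mu}}{S_{0\mu}}=\sum_\nu\zeta^{(\nu,\mu+\rho)}. \tag{1}$$

Here $\nu$ runs over the weights of the $\mathfrak g$-module $\lambda$, with multiplicity. We use this sign convention for both $s$ and $S$; conjugating both does not affect (KW). The conformal weight of $L(\mu)$ is $h_\mu=(|\mu+\rho|^2-|\rho|^2)/2\kappa$. Modular invariance gives [KW]

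$$sb=bS. \tag{2}$$

We use the standard level one data.

- If $\mathfrak h$ is simply laced, then $s_{ij}=s_{00}e^{2\pi\mathrm i(\Lambda_i,\Lambda_j)}$.
- For $sp(2d)$, $s_{ij}\propto\sin\frac{\pi(i+1)(j+1)}{d+2}$, and the lowest energy space of $H_j$ is $\Lambda_0^j\mathbb C^{2d}$.
- For $so(V)$, $s_{ij}=s_{00}$ for $i,j\in\{0,v\}$, and $s_{0j}=-s_{vj}>0$ for spinors $j$. If $\dim V$ is odd, there is one spinor $j$, and $s_{jj}=0$. If $\dim V$ is even, there are two, and $s_{++}=s_{--}=-s_{+-}\ne0$.

Let $E=\{(i,\lambda):b_{i\lambda}>0\}$ and $0=(0,0)$. For $X=(i,\lambda)$ and $Y=(j,\mu)$ put

$$K(X,Y)=\overline{s_{ij}}S_{\lambda\mu},\qquad \phi(X,Y)=\frac{K(X,Y)}{K(0,Y)}=\frac{\overline{s_{ij}}}{s_{0j}}\,\chi_\lambda(\mu).$$

Then (KW) says that $\phi\ge0$ on $E\times E$.

### Galois symmetry

By [CG], the entries of $S$ are cyclotomic, and each Galois automorphism $\sigma$ induces a permutation of the weights and signs with $\sigma(S_{\lambda\mu})=\epsilon_\sigma(\lambda)S_{\sigma\lambda,\mu}$. The same holds for $s$.

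**Lemma 1.** *The set $E$ is Galois stable, and $K(\sigma0,Y)>0$ for all $Y\in E$. If (KW) holds, every Galois conjugate of $\phi(X,Y)$ is nonnegative for $X,Y\in E$.*

*Proof.* Apply $\sigma$ to $b=sb\bar S$. This gives $b_{i\lambda}=\epsilon_\sigma(i)\epsilon_\sigma(\lambda)b_{\sigma i,\sigma\lambda}$. So $\sigma E=E$, and the two signs agree on $E$. Therefore $\sigma K(X,Y)=K(\sigma X,Y)=K(X,\sigma Y)$ on $E\times E$. Both remaining claims follow. ∎

### Ground states

Let $C=\{x:0<\alpha(x)<1\text{ for all roots }\alpha>0\}$ be the open alcove of $\mathfrak g$. Let $M$ be a direct sum of some of the $H_i$. A *ground state at $x$* is an eigenvector of $L_0-x$ on $M$ with least eigenvalue. The next lemma is a variant of Kostant's Casimir argument [Ko].

**Lemma 2.** *For $x\in C$, every weight vector that is a ground state is a highest weight vector for $\hat{\mathfrak g}$. If $L(\mu)$ occurs in $M$, the ground states at $x_\mu=(\mu+\rho)/\kappa\in C$ are exactly the highest weight vectors of weight $\mu$.*

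*Proof.* Each Chevalley lowering operator strictly increases $L_0-x$. So on $L(\lambda)$ the minimum is attained only on the highest weight line. Its value is
$$h_\lambda-(\lambda,x)=\frac{|\lambda+\rho-\kappa x|^2-|\rho-\kappa x|^2}{2\kappa}.$$
At $x=x_\mu$ this is least exactly for $\lambda=\mu$. ∎

Let $\mathfrak h=so(V)$. Call $\mu$ an *NS weight* if it occurs in $H_0\oplus H_v$, and an *R weight* if it occurs in the sum of the spinor modules. These two spaces are fermionic Fock spaces, with modes in $\frac12+\mathbb Z$ and $\mathbb Z$ respectively. A mode of weight $\nu$ and energy $p$ changes $L_0-x$ by $p-\nu(x)$, and ground states fill the modes for which this is negative.

By Lemma 2, at $x_\mu$ no mode with $\nu\neq0$ has $p=\nu(x)$, so $x_\mu$ may be perturbed. Hence the NS and R weights are exactly the values, at generic $x\in C$, of

$$\mu_{NS}(x)=\tfrac12\sum_\nu[\nu(x)]\,\nu,\qquad \mu_R(x)=\tfrac12\sum_\nu\left(\lfloor\nu(x)\rfloor+\tfrac12\right)\nu. \tag{3}$$

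Here $\nu$ runs over the weights of $V$, and $[\cdot]$ is the nearest integer. These branching rules are known in other forms [KW, CKMP].

We also use the following standard source of weights.

**(W)** Let $U\subset V$ be stable under the Borel subalgebra of $\mathfrak g$, with weights $\nu_1,\dots,\nu_j$ and all $\nu_a+\nu_b\ne0$. If $\mathfrak h=sp(V)$, then $\sum\nu_a$ occurs in $H_j$. If $\mathfrak h=so(V)$ and no $\nu_a+\nu_b$ is a root, then $\sum\nu_a$ is an NS weight.

Indeed, in the first case $\Lambda^jU$ is a highest weight line in $\Lambda_0^jV$. In the second, the product of the energy $\frac12$ modes of a basis of $U$ is singular, because $(\mathfrak gU,U)=0$.

## 3. The four orthogonal and symplectic series

The source of positivity is the following sign rule. It is a version of the split orthogonal group principle used for the fermion sign problem in [WLITH].

Call $T\subset\{-m,\dots,m\}$ a *transversal* if $0\notin T$ and $T$ contains exactly one of $\pm p$ for each $p=1,\dots,m$.

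**Lemma 3.** *Let $F$ be a real orthogonal matrix indexed by $\{-m,\dots,m\}$, with $F_{-p,-q}=(-1)^{p+q}F_{pq}$. There are signs $\eta(T),\eta'(U)$ such that*
$$\eta(T)\eta'(U)\det F_{T,U}\ge0$$
*for all transversals $T,U$. The same holds, with other signs, for the minors $\det F_{T\cup\{0\},U\cup\{0\}}$.*

*Proof.* The matrix $F$ commutes with the involution $Qe_p=(-1)^pe_{-p}$. For $p\geq1$ put $u_p=(e_p+Qe_p)/\sqrt2$ and $v_p=(e_p-Qe_p)/\sqrt2$. The eigenspaces of $Q$ have orthonormal bases $\{e_0,u_1,\dots,u_m\}$ and $\{v_1,\dots,v_m\}$. So $A=(\langle u_p,Fu_q\rangle)$ is a contraction and $B=(\langle v_p,Fv_q\rangle)$ is orthogonal.

Write $T=\{\epsilon_pp\}$ and $U=\{\epsilon'_qq\}$, and let $D,D'$ be the corresponding diagonal sign matrices. We have $e_{\epsilon p}=\pm(u_p+\epsilon v_p)/\sqrt2$. So, up to a sign depending on $T$ and a sign depending on $U$, the minor $2^m\det F_{T,U}$ equals
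$$\det(A+DBD')=\det D\,\det B\,\det D'\,\det\!\big(1+(DBD')^{-1}A\big).$$
The last factor is nonnegative: the real eigenvalues of a real contraction are at least $-1$, and the others occur in conjugate pairs.

The complement of $T\cup\{0\}$ is the transversal $-T$. The second assertion therefore follows from Jacobi's identity for complementary minors. ∎

**Proposition 4.** *(KW) holds for (P1), and fails for $so(n)_{n+2}$ when $n\equiv1\pmod4$.*

*Proof.* Let $r$ be the rank of $\mathfrak g$ and use the usual coordinates. The nonzero weights of $V$ are $\pm e_i\pm e_j$, together with $\pm e_i$ in type $B$, and together with $\pm2e_i$ for symmetric squares. Put $\delta=1$ for symmetric squares and $\delta=0$ for exterior squares. Set
$$c=\rho_1+\delta,\qquad N=4c,\qquad m=r-1+\delta.$$

Write $a=\lambda+\rho$, $a'=\mu+\rho$ and $\theta_{ij}=2\pi a_ia'_j/N$. Up to a constant, (1) gives

$$S_{\lambda\mu}=\begin{cases}\det(\sin\theta_{ij})&\text{in types }B,C,\\ \det(\cos\theta_{ij})+\mathrm i^r\det(\sin\theta_{ij})&\text{in type }D.\end{cases} \tag{4}$$

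**Step 1: the weights.** Let $C_0=\{\frac12>x_1>\dots>x_r>0\}$. Every generic point of $C$ is obtained from $C_0$ by applying $x_1\mapsto1-x_1$ (types $B,D$) and $x_r\mapsto-x_r$ (type $D$) as needed.

On $C$ we have $\rho=\frac12\sum_\alpha(\lfloor\alpha(x)\rfloor+\frac12)\alpha$, summed over all roots. Add this expression to either function in (3). The result commutes with signed permutations, and increases by $Ne_1$ under $x\mapsto x+e_1$. So the two maps above act on $a$ by the *flips* $a_1\mapsto N-a_1$ and $a_r\mapsto-a_r$.

For generic $x\in C_0$ put $y_i=x_i-\frac14$. Let $\epsilon_i$ be the sign of $y_i$, and let $\pi_i$ be the position of $|y_i|$ in increasing order. In the NS case, (3) gives
$$a_i=\rho_r+\#\{j:y_j<y_i\}+\#\{j\ne i:-y_j<y_i\}+\delta(1+\epsilon_i).$$
An index $j$ contributes $1$ to the two counts together if $|y_j|>|y_i|$, and $1+\epsilon_i$ if $|y_j|<|y_i|$. Hence
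$$a_i=c+\epsilon_i(\pi_i-1+\delta).$$
So, up to flips, $\{a_i-c\}$ is a transversal if $\delta=1$, and a transversal together with $0$ if $\delta=0$.

In the R case every positive weight of $V$ takes values in $(0,1)$ on $C_0$. So up to flips there is one R weight, with $a$ as follows.

| type | $\delta=0$ | $\delta=1$ |
|---|---|---|
| $B_r$ or $C_r$ | $(2r-1,\dots,3,1)$ | $(2r,\dots,4,2)$ |
| $D_r$ | $(2r-2,\dots,2,0)$ | $(2r-1,\dots,3,1)$ |

Let $\lambda$ be an NS weight. In type $B$ its entries $a_i$ lie in $\frac12+\mathbb Z$. In type $D$ they are integers, and one of them is $0$ or $N/2$. The sine determinant in type $D$ then vanishes for every NS or R weight $\mu$, because $a'$ is integral. It follows from (4) that

$$S_{\lambda\mu}\text{ is unchanged when }\mu\text{ is flipped.} \tag{5}$$

**Step 2: two NS weights.** For $|p|,|q|\le m$ define
$$F_{pq}=\frac2{\sqrt N}\sin\frac{2\pi(c+p)(c+q)}N$$
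in types $B$ and $C$. In type $D$ use the cosine, and multiply the rows and columns $\pm m$ by $2^{-1/2}$.

In types $C$, $B$, $D$ respectively, $c+p$ runs over
$$\{1,\dots,\tfrac N2-1\},\qquad\{\tfrac12,\dots,\tfrac N2-\tfrac12\},\qquad\{0,\dots,\tfrac N2\}.$$
Thus $F$ is a standard discrete sine or cosine transform, and is orthogonal. Replacing $(p,q)$ by $(-p,-q)$ changes the angle by $-\pi(p+q)$. So Lemma 3 applies.

By (4), (5) and Lemma 3, there are signs with $\eta(\lambda)\eta'(\mu)S_{\lambda\mu}\ge0$ on NS weights. Since $S_{\lambda0}$, $S_{0\mu}$ and $S_{00}$ are positive, $\eta(\lambda)=\eta'(0)=\eta(0)=\eta'(\mu)$. Hence $S_{\lambda\mu}\ge0$, as required.

**Step 3: an NS weight and an R weight.** Let $(i,\lambda)\in E$ with $i\in\{0,v\}$. This $i$ is determined by $h_\lambda$ modulo $1$. By (5), $S_{\lambda\mu}$ has the same value for all R weights $\mu$. Sum (2) over the spinors $j$. The spinor–spinor entries of $s$ sum to zero, so
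$$\sum_{j,\mu}b_{j\mu}S_{\mu\lambda}=b_{i\lambda}\sum_js_{ji}.$$
Thus $S_{\lambda\mu}$ has the sign of $s_{ij}$, as required.

**Step 4: two R weights.** In types $C$ and $D$ we have $a_1+a_r=N/2$ before flipping, and the $a'_j$ are integers of equal parity. So the first and last rows of each matrix in (4) are proportional, also after flips. Hence $S_{\lambda\mu}=0$. In type $B$ with $\delta=0$ we have $a_1=N/2$, so the first row vanishes.

There remains $so(2r+1)_{2r+3}$, where $\dim V=r(2r+3)$. If $r$ is odd, the spinor–spinor entry of $s$ is zero, and (KW) holds.

If $r$ is even, the R weight $\mu$ in the table occurs in both $H_+$ and $H_-$. Indeed, the zero mode of a non-isotropic vector of weight zero in $V$ is odd, invertible, and commutes with $L_0-x$. Moreover
$$S_{\mu\mu}\propto\det\Big(\sin\frac{4\pi ij}{2r+1}\Big)_{1\le i,j\le r}\neq0,$$
because the rows are orthogonal and nonzero. Since $s_{++}=-s_{+-}\ne0$, (KW) fails. ∎

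## 4. The other positive cases

If $\mathfrak g$ is a level one subalgebra of full rank in a simply laced $\mathfrak h$, then $\lambda\equiv\Lambda_i$ modulo the root lattice of $\mathfrak h$ for $(i,\lambda)\in E$. So the phases of $s_{ij}$ and $S_{\lambda\mu}$ agree. This settles $su(8)_1$, $su(9)_1$, $so(16)_1$, and $su(3)_1^{\oplus3}\subset E_6$.

### The rest of (P2)

**$su(2)_{28}\subset G_2$.** Label weights by their dimension $a$. On $E$, conformal weights force $a^2\equiv1$ or $49\pmod{120}$, according to $i$. So $a$ is prime to $60$ and determines $i$. Since $S_{aa'}\propto\sin(\pi aa'/30)$, every element of $E$ is a Galois image of $0$. Lemma 1 gives (KW).

**$sp(4)_{12}\subset E_8$.** Here $S\propto\det(\sin(\pi a_ia'_j/15))$, with $15>a_1>a_2>0$. Integrality of $h_\lambda=(a_1^2+a_2^2-5)/60$ leaves
$$(2,1),(14,7),(11,8),(13,4);\qquad(14,13),(8,1),(7,4),(11,2);\qquad(10,5).$$
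The first four are Galois images of $0$, obtained by multiplying by $1,7,11,13$. The next four are their images under $a\mapsto(15-a_2,15-a_1)$. This map preserves $S_{aa'}$, since $a_1'+a_2'$ is odd.

By Lemma 1, only the diagonal entry at $(10,5)$ remains. Its determinant is $-3/2$. The vacuum determinant $\sin48^\circ\sin12^\circ-\sin^224^\circ$ is also negative, so this entry of $S$ is positive.

**$so(9)_2$.** The weights with $h_\lambda\in\frac12\mathbb Z$ have dimensions $1,44,84,16,128$ and conformal weights $0,1,1,\frac12,1$. On them
$$6S=\begin{pmatrix}1&1&2&3&3\\1&1&2&-3&-3\\2&2&4&0&0\\3&-3&0&3&-3\\3&-3&0&-3&3\end{pmatrix}.$$
For $so(16)$, counting dimensions in energy at most $1$ shows that the four modules are $1+84$, $16$, $44+84$ and $128$. Here $s_{ij}$ is real, and is negative exactly when $i,j$ are distinct and nonzero. So (KW) holds.

For $E_8$, the number $248-36$ decomposes only as $44+2\cdot84$ or $84+128$. In both cases the relevant entries of $S$ are nonnegative.

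**$so(8)_2\subset E_7$.** Conformal weights allow only $0$ and the simple currents $2\omega_1,2\omega_3,2\omega_4$ in $H_0$, and only $\omega_2$ in $H_1$. All five lie in the root lattice, where the rows of simple currents equal the vacuum row. Finally, (2) gives $S_{\omega_2\omega_2}=s_{11}$. So (KW) holds.

### (P3) and (P4)

Call $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$ a *dual pair* if $H_0$ contains no $(\lambda',0)$ or $(0,\lambda'')$ other than $(0,0)$. The next lemma is an $S$-matrix form of Xu's argument for $su(m)\oplus su(n)$.

**Lemma 5.** *A dual pair satisfies (KW) if $\mathfrak h$ is simply laced or orthogonal, or if $\mathfrak g'$ is simply laced of level one.*

*Proof.* Put $p(Y)=b_YK(0,Y)>0$ for $Y\in E$. By (2), $\sum_Yp(Y)\phi(Z,Y)=b_Z$ for every triple $Z=(i,\lambda',\lambda'')$.

For $X\in E$ write $\phi(X,\cdot)=uf'f''$, with $u=\overline{s_{ij}}/s_{0j}$, $f'=\chi_{\lambda'}$ and $f''=\chi_{\lambda''}$. Expand $|u|^2$, $|f'|^2$ and $|f''|^2$ by the fusion rules. The dual pair condition, and the fact that $(0,0)$ occurs only in $H_0$, show that all three functions have norm $1$ in $\ell^2(p)$. Also $\sum p\,uf'f''=b_X\ge1$.

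Suppose one of the three has constant modulus $1$. Then equality holds in Cauchy–Schwarz, so $uf'f''$ is the squared modulus of one of the others.

This covers every case except a spinor $X$ of an odd orthogonal algebra. There, use the symmetry of $K$ if $Y$ is not a spinor, and $s_{ij}=0$ if it is. ∎

All cases in (P3) are dual pairs. For $su(m)\oplus su(n)$ this is [X1, Lemma 4.1]. For $so(m)_1\oplus so(n)_1$ we have $H_0=(0,0)+(v,v)$.

In the other two cases $V=V'\otimes V''$. By (3),
$$\mu''_j=\sum_i\big([x'_i+x''_j]-[x'_i-x''_j]\big),$$
plus $[x''_j]$ in the orthogonal case. All terms are nonnegative. So $\mu''=0$ forces $[x'_i\pm x''_j]=[x'_i]$, and then $\mu'_i=[x'_i]\dim V''$. Hence $\mu'=0$, or $\mu'=ne_1$ in the orthogonal case. The latter has conformal weight $n/2\notin\mathbb Z$ and does not occur in $H_0$. The same argument applies with the factors exchanged.

The list (P4) is as follows, where $X_{r,k}$ denotes type $X_r$ at level $k$.

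| $\mathfrak h$ | $\mathfrak g$ |
|---|---|
| $G_2$ | $A_{1,1}A_{1,3}$ |
| $F_4$ | $A_{1,1}C_{3,1}$, $A_{2,1}A_{2,2}$ |
| $E_6$ | $A_{1,1}A_{5,1}$, $G_{2,1}A_{2,2}$, $A_{2,1}^3$ |
| $E_7$ | $A_{1,1}D_{6,1}$, $A_{2,1}A_{5,1}$, $G_{2,1}C_{3,1}$, $F_{4,1}A_{1,3}$, $G_{2,2}A_{1,7}$ |
| $E_8$ | $A_{4,1}^2$, $A_{2,1}E_{6,1}$, $A_{1,1}E_{7,1}$, $G_{2,1}F_{4,1}$, $A_{2,6}A_{1,16}$ |

We have already treated $A_{2,1}^3$. Apart from the last entry, no factor has a nonzero weight with integral conformal weight. Indeed, all conformal weights are less than $1$, except for $A_{1,7}$, where they are $(a^2-1)/36$ with $a\le8$. So these are dual pairs, and Lemma 5 applies.

For $A_{2,6}A_{1,16}$, integrality of conformal weights allows only the $\mathbb Z_3$-orbits of $\mathbf 1,\mathbf 8,\mathbf{10},\mathbf{27}$. They are paired respectively with the $su(2)$-dimensions $\{1,17\}$, $\{7,11\}$, $\{5,13\}$, $\{3,9,15\}$. On these weights the $S$-matrix of $A_{2,6}$ is constant along orbits, and $\sin(\pi aa'/18)$ is invariant under $a\mapsto18-a$. Formula (1) gives:

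| $\lambda,\mu$ | $\mathbf{8},\mathbf{8}$ | $\mathbf{8},\mathbf{10}$ | $\mathbf{10},\mathbf{10}$ | $\mathbf{8},\mathbf{27}$ | $\mathbf{10},\mathbf{27}$ | $\mathbf{27},\mathbf{27}$ |
|---|---|---|---|---|---|---|
| $\chi_\lambda(\mu)$ | $0.815$ | $-0.227$ | $-1.227$ | $-1$ | $1$ | $0$ |
| $aa'$ | $49$ | $35$ | $25$ | $21,63$ | $15,45$ | $9,27,81$ |
| sign of $\sin\frac{\pi aa'}{18}$ | $+$ | $-$ | $-$ | $-$ | $+$ | $\pm$ |

All products are nonnegative. This completes the positive cases.

## 5. Failure for (N1) and (N3)

**$su(n)_{n\pm2}\subset su(d)$.** Let $\lambda$ be the highest weight of $V=S^2\mathbb C^n$ or $\Lambda^2\mathbb C^n$, and let $X=(1,\lambda)\in E$. Here $\kappa=2n\pm2$ and $n\kappa=4d$. Modulo constant vectors, $\lambda+\rho$ is respectively
$$a=(1,-2,-3,\dots,-n)\quad\text{or}\quad a=(1,0,-2,\dots,-(n-1)).$$
In both cases $\sum a_i=2-d$. Put $p_l=\sum_i\zeta^{la_i}$. Then
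$$\chi_\lambda(\lambda)=\zeta^{-2(2-d)/n}\,\frac{p_1^2\pm p_2}2=-e^{-2\pi\mathrm i/d}\,\frac{p_1^2\pm p_2}2.$$
Since $s_{11}/s_{01}=e^{-2\pi\mathrm i/d}$, we get $\phi(X,X)=-\frac12(p_1^2\pm p_2)$.

The set $\{|a_i|\}$ is invariant under $u\mapsto\kappa/2-u$. Hence $\operatorname{Re}p_1=0$ and $\operatorname{Im}p_2=2\sin(4\pi/\kappa)$. Thus
$$\operatorname{Im}\phi(X,X)=\mp\sin\frac{2\pi}{n\pm1}\neq0.$$
For example, $\phi(X,X)=1-\mathrm i$ for $su(3)_5\subset su(6)$.

**$su(n)_n\subset so(n^2-1)$.** Here $\kappa=2n$. Choose one of $j,j+n$ for each $j=0,\dots,n-1$. Arrange the chosen numbers in decreasing order and subtract their mean to obtain $a$. Then $x=a/2n\in C$, and (3) gives
$$(\mu_{NS}(x)+\rho)_i=\sum_{j\neq i}\Big(\Big\lfloor\frac{a_i-a_j}n\Big\rfloor+\frac12\Big)=a_i,$$
because the fractional parts are $1/n,\dots,(n-1)/n$. So $a-\rho$ is an NS weight.

Testing it against the adjoint weight, which occurs in $H_v$, shows that (KW) requires
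$$\Big|\sum_{j=0}^{n-1}\epsilon_j\zeta^j\Big|^2\ge1\quad\text{for all signs }\epsilon_j.$$
Write $n=2^tq$ with $q$ odd. One such signed sum is
$$\prod_{i=0}^{t-1}\big(1-\zeta^{2^i}\big)\cdot\sum_{j=0}^{q-1}\big(-\zeta^{2^t}\big)^j.$$
It is zero if $q>1$. If $q=1$ and $t\ge3$, its modulus is $\prod_{u=2}^{t+1}2\sin(\pi/2^u)<\frac12$. So (KW) fails for all $n\ge3$ other than $n=4$. That case is $so(6)_4$, which belongs to (P1).

The remaining series use a standard level–rank identity.

**Lemma 6.** *Let $\mu$ be a partition with at most $r$ rows and at most $\lfloor n/2\rfloor$ columns, and let $\kappa=2r+n-2$. Let $t\in SO(2r)$ have eigenvalues $\zeta^{\pm a_i}$, where $a_i=\mu_i+r-i$. Then, for $so(n)_{2r}$ and $p<\kappa$,*
$$\chi_{pe_1}(\mu^T)=\operatorname{tr}\Lambda^pt.$$

*Proof.* The left side is the character of $S_0^p\mathbb C^n$ at an element $t'$ with eigenvalues $\zeta^{\pm(\mu_j^T+n/2-j)}$, together with $1$ if $n$ is odd.

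The numbers $a_i$ and $r-1+j-\mu_j^T$ partition $\{0,\dots,\lfloor\kappa/2\rfloor\}$ [M, I.(1.7)]. So the eigenvalues of $t$ and $-t'$ together are all $\kappa$-th roots of unity, with an extra $1$ and $-1$. Hence
$$\frac{1-z^2}{\det(1-zt')}=\frac{\det(1+zt)}{1-(-z)^\kappa}.$$
Compare coefficients of $z^p$. ∎

**$so(n)_2\subset su(n)$.** For $X=(1,e_1)$, Lemma 6 with $r=1$ gives $\phi(X,X)=2\cos(2\pi/n)e^{2\pi\mathrm i/n}$. This is not real for $n\geq5$.

**$so(n)_4\oplus su(2)_n\subset sp(2n)$.** Apply (W) to $\langle e_1,\dots,e_p\rangle\otimes\mathbb C^2$. This gives
$$Y_p=\big(2p;\ 2e_1+\dots+2e_p,\ 0\big)\in E\qquad(1\le p\le n/2).$$
Put $\kappa=n+2$ and $c_j=2\cos(2\pi j/\kappa)$. Lemma 6 with $\mu=(p,p)$ gives
$$\phi(Y_1,Y_p)=(1+c_{2p+1})(2+c_1+c_{2p+1}).$$
Since $\kappa\ge5$, there is a $p$ in this range with $\kappa/3<2p+1<2\kappa/3$. The first factor is then negative and the second is positive.

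**$so(2r)_n\oplus so(n)_{2r}\subset so(2rn)$.** For $\mu$ as in Lemma 6, let $U$ be spanned by the $e_i\otimes e'_j$ with $(i,j)$ a cell of $\mu$. By (W), $(\mu,\mu^T)$ is an NS weight. Taking $\mu=(1^r)$ and reflecting $e_r$ shows that both $((1,\dots,1,\pm1),re'_1)$ are NS weights.

Let $f_\pm$ be the characters of $\Lambda^r_\pm\mathbb C^{2r}$ at $t$. Put
$$e=f_++f_-=\operatorname{tr}\Lambda^rt,\qquad\Delta=f_+-f_-=\prod_i(\zeta^{a_i}-\zeta^{-a_i}).$$
Assume (KW). By Lemma 6, $ef_\pm\ge0$ for every $r$-subset $\{a_i\}$ of $\{0,\dots,\lfloor\kappa/2\rfloor\}$. Note that $e$ is real.

*Case $4\nmid\kappa$.* Then $\zeta^2$ has odd order. So $\Delta$ is zero or divides an odd integer in the ring of algebraic integers. If $e=0$, then $\Delta=2f_+$, which forces $f_\pm=0$. If $e\ne0$, then $f_+$ and $f_-$ are real and do not have opposite signs. So always $f_+\overline{f_-}\ge0$, with strict inequality at $\mu=0$.

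Let $A_\rho$ be the Weyl denominator of $so(2r)$. The Weyl orbits of $(r,\dots,2,\pm1)$ are disjoint modulo $\kappa$, so
$$\sum_{a\in(\mathbb Z/\kappa)^r}|A_\rho(a)|^2f_+(a)\overline{f_-(a)}=0.$$
Every $a$ with $A_\rho(a)\ne0$ is a signed permutation of one of the above subsets, and signed permutations preserve the pair $\{f_+,f_-\}$. So the sum is positive, a contradiction.

*Case $4\mid\kappa$.* Then $n$ is even. After exchanging the factors if necessary, $r$ is odd and $4\mid n$, so $n\ge8$. For every subset of $\{1,\dots,\kappa/2-1\}$, the number $\Delta$ is nonzero and purely imaginary. Since $e\Delta$ is real, $e=0$ on all these subsets.

These subsets are all the shifted weights of $sp(2r)$ at level $n/2-2\geq2$. For $sp(2r)$, the character $e$ is a nonempty sum of fundamental characters. Its vanishing contradicts the invertibility of the $S$-matrix of $sp(2r)$ at that level.

**$(G_2)_1\oplus su(2)_8\subset F_4$.** The adjoint representation of $F_4$ contains $(\mathbf7,\mathbf5)$, so $X=(0;\mathbf7,\mathbf5)\in E$. By (1), $\phi(X,X)=\frac{1-\sqrt5}2\cdot1<0$.

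## 6. Failure for (N2)

**The three subalgebras of $E_6$.** In each case $\mathbf{27}$ restricts to an irreducible self-dual module $\lambda$. It occurs once in each of $H_1,H_2$, and not in $H_0$. By (2),
$$\sum_\mu b_{1\mu}K\big((1,\lambda),(1,\mu)\big)=\overline{s_{11}}(s_{11}+s_{12})=\tfrac13(1+e^{2\pi\mathrm i/3}),$$
which is not real.

**$su(3)_{21}\subset E_7$.** The module $\mathbf{56}$ contains $\lambda=S^6\mathbb C^3$, with $\lambda+\rho=(5,-2,-3)$ and $\kappa=24$. In Weyl's formula for $\chi_\lambda(\lambda)$ the denominator is purely imaginary. The numerator is $\zeta^{14}+2\zeta^5-2\zeta^{13}-\zeta^{22}$, with real part $\sqrt6-\sqrt3\ne0$. So $S_{\lambda\lambda}$ is not real, while $s$ is real.

**$so(10)_4\subset su(16)$.** Take $X=(1,\mathbf{16})$, so $\lambda+\rho=\frac12(9,7,5,3,1)$. With products over $a=1,3,5,7,9$,
$$\chi_\lambda(\lambda)=16\prod\cos\frac{\pi a}{24}+16\,\mathrm i\prod\sin\frac{\pi a}{24}.$$
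This has argument $\pi/24$. So $\phi(X,X)$ has argument $\pi/24+\pi/8=\pi/6$.

Below, $\langle p,q\rangle$ denotes the list $p,p+1,\dots,q$.

**$(E_6)_6\subset su(27)$.** Take $X=(1,\mathbf{27})$; here $\kappa=18$. The numbers $(\nu,\lambda+\rho)+\frac23$ are $10$, $\langle-2,8\rangle$, $\langle1,5\rangle$, $\langle-8,0\rangle$, $-4$. Hence
$$\phi(X,X)=2+\zeta^{-2}+\zeta^{-1}+\zeta^2+\zeta^3+\zeta^4.$$
Its imaginary part is $\sin60^\circ+\sin80^\circ-\sin20^\circ\ne0$.

**The thirteen remaining inclusions.** Here $\mathfrak h$ is $so(V)$ or $sp(V)$, and $V$ is irreducible with highest weight $\lambda$. Take $X=(v,\lambda)$ or $X=(1,\lambda)$ respectively. For $Y=(j,\mu)$, with $\mu$ an NS weight in the orthogonal case,
$$\phi(X,Y)=\chi_\lambda(\mu)\quad\text{for }so(V),\qquad \phi(X,Y)=2\cos\frac{\pi(j+1)}{d+2}\,\chi_\lambda(\mu)\quad\text{for }sp(2d).$$

Take $Y=X$, except in the three starred rows. In those, apply (W) to the three highest weights of $V$. This gives:

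- $\mu+\rho=(7,6,4,1)$ for $sp(8)_7$;
- $\mu+\rho=\frac12(17,15,13,11,9,5,3,-1)$ for $so(16)_{16}$;
- $\mu+\rho=\frac12(13,11,9,5,3,-1)$ and $j=3$ for $so(12)_8$.

Put $c_j=2\cos j\theta$ and $d_j=2\mathrm i\sin j\theta$. Products in the table run over the coordinates $a$ of $2(\mu+\rho)$. The third column is obtained from (1). Replacing $\theta$ by $\ell\theta$ gives a Galois conjugate, whose value is in the last column, exactly or to three decimals.

| inclusion | $\theta$ | $\phi(X,Y)$ | $\ell$ | value |
|---|---|---|---|---|
| $(G_2)_4\subset so(14)$ | $\pi/12$ | $2+c_1+c_6+c_7+c_8+c_9+c_{15}$ | 1 | $1-\sqrt2$ |
| $(F_4)_3\subset so(26)$ | $\pi/12$ | $1+c_3$ | 5 | $1-\sqrt2$ |
| $(F_4)_9\subset so(52)$ | $\pi/18$ | $4+2c_1+c_3+2c_4$ | 13 | $-0.598$ |
| $(E_6)_{12}\subset so(78)$ | $\pi/12$ | $6+3c_1+4c_2+2c_3+c_4+c_5$ | 7 | $-0.585$ |
| $(E_7)_{18}\subset so(133)$ | $\pi/18$ | $7+4c_1+5c_2+5c_3+3c_4+4c_5+c_6+2c_7+c_8$ | 5 | $-0.157$ |
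| $(E_8)_{30}\subset so(248)$ | $\pi/30$ | $8+5c_1+6(c_2+c_3+c_4+c_5)+4c_6+5c_7+4c_8+4c_9+2c_{10}+3c_{11}+2c_{12}+c_{13}$ | 7 | $-0.458$ |
| $su(8)_{10}\subset so(70)$ | $\pi/18$ | $6+2(c_3c_5+c_3c_7+c_5c_7)$ | 5 | $-1.148$ |
| $sp(8)_7\subset so(42)$ $(*)$ | $\pi/12$ | $2+c_1c_4+c_1c_7+c_4c_7$ | 5 | $1-\sqrt2$ |
| $so(16)_{16}\subset so(128)$ $(*)$ | $\pi/60$ | $\frac12(\prod c_a+\prod d_a)$ | 7 | $-0.145$ |
| $sp(6)_5\subset sp(14)$ | $\pi/9$ | $c_2(c_2c_3c_4+c_2+c_3+c_4)$ | 7 | $-0.411$ |
| $su(6)_6\subset sp(20)$ | $\pi/12$ | $c_2(c_3c_5c_7+2c_3+2c_5+2c_7)$ | 5 | $-3\sqrt2$ |
| $so(12)_8\subset sp(32)$ $(*)$ | $\pi/36$ | $\frac12c_8(\prod c_a+\prod d_a)$ | 7 | $-0.291$ |
| $(E_7)_{12}\subset sp(56)$ | $\pi/15$ | $c_1\big(c_{15}+c_5+\sum_{j=1}^9c_j+\sum_{j=-3}^{13}c_j\big)$ | 7 | $-0.145$ |

The $F_4$ rows use $\rho=\frac12(11,5,3,1)$ and $\lambda=e_1$ or $e_1+e_2$. In the three adjoint rows of type $E$, the pairings of the positive roots with $\lambda+\rho$ are:

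- $E_6$: the heights of the positive roots of $A_5$, and $13,\langle2,11\rangle,\langle4,9\rangle,\langle5,8\rangle$;
- $E_7$: the heights for $D_6$, and $19,\langle2,17\rangle,\langle5,14\rangle,\langle7,12\rangle$;
- $E_8$: the heights for $E_7$, and $31,\langle2,29\rangle,\langle7,24\rangle,\langle11,20\rangle$.

These three sums have been shortened using $\cos(\pi-u)=-\cos u$.

Every value in the last column is negative, so (KW) fails by Lemma 1. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Failure of (KW) was proved in §5. The branching rules for this series are in [LL]; we derive what is needed from Lemma 2.

Put $M=n+1$ and $d=nM/2$. The weights of $V$ are $\nu=e_p+e_q$ with $p\le q$. In the lattice realization of $H_j$, for $0\le j<d$, the $\mathfrak h$-weights are the vectors $\beta\in\mathbb Z^d$ with $\sum\beta_\nu=j$. The least energy in weight $\beta$ is $\frac12\sum\beta_\nu^2-j^2/2d$, and it is attained once.

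Suppose $\mu$ occurs in $H_j$, and let $\beta$ be the weight of a ground state at $x=x_\mu$. Moving one unit between two coordinates of $\beta$ changes the $\mathfrak g$-weight. By Lemma 2 it therefore strictly increases $\sum_\nu(\frac12\beta_\nu^2-\beta_\nu\nu(x))$. So any two of the numbers $\nu(x)-\beta_\nu$ differ by less than $1$.

Add a constant to all coordinates of $x$ so that $\beta_\nu<\nu(x)<\beta_\nu+1$ for all $\nu$. On vectors with sum $j$, the function being minimized is $\frac12\sum(\beta_\nu+\frac12-\nu(x))^2$, up to a constant. Hence $\beta$ is its unique minimizer, and $b_{j\mu}=1$.

The positive roots of $su(n)$ and the weights $\nu$ together form the positive roots of $C_n$. Put
$$a=\sum_{\alpha\in C_n^+}\big(\lfloor\alpha(x)\rfloor+\tfrac12\big)\alpha.$$
Then $a\equiv\mu+\rho$ modulo constant vectors, and $\sum a_p=2j+d$.

As a function of $x$, the vector $a$ commutes with signed permutations and increases by $2Me_p$ under $x\mapsto x+e_p$. It equals $(n,\dots,1)$ on the fundamental alcove of $C_n$. So the integers $\pm a_p$ represent each class modulo $2M$ other than $0$ and $M$ exactly once. Consequently
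$$\sum_p(\omega^{a_p}+\omega^{-a_p})=-2\qquad\text{whenever }\omega^M=1,\ \omega\ne1. \tag{6}$$

Suppose $\mu$ also occurs in $H_{j'}$, with corresponding vector $a'$. Then $a'=a+c(1,\dots,1)$ for an integer $c$, and $nc=2(j'-j)$.

If $M\nmid c$, there is an $M$-th root of unity $\omega$ with $\omega^c=-1$, because $M$ is a power of $2$. Then (6) cannot hold for both $a$ and $a'$. So $M\mid c$, whence $d\mid j'-j$ and $j'=j$. ∎

**Remark.** Multiplicities do not force failure either. For $sp(2r)_{r+1}$ with $r$ even, the zero mode argument of §3 shows that the weight $\rho$ occurs in both half-spin modules, yet (KW) holds.
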